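\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{stmaryrd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cll}{{\scriptstyle\bf L}}
\newcommand{\clh}{{\scriptstyle\bf H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\br}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{On Non-vanishing for Profinite Groups of Type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

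\begin{abstract}
Let $R$ be a non-zero commutative profinite ring. A theorem of Corob Cook states that a group $G$ of type $\FP_\infty$ over $R$ in his class $\widehat{\cll'\clh_R}\mathfrak{F}$ has $H_R^n(G,R\br{G})\neq0$ for some $n$. We show that this is false as stated: one $2$-generated torsion-free metabelian group is a counterexample for every $R$. We then give a short proof of the theorem, and of its version for modules, with $\cll'$ replaced by a condition on Sylow subgroups. The application to soluble pro-$p$ groups is recovered in part.
\end{abstract}

\maketitle

\section*{Introduction}

A profinite module over a completed group ring $R\br{G}$ has type $\FP_\infty$ if it can be resolved by finitely generated projective profinite modules. The group $G$ has type $\FP_\infty$ over $R$ if the trivial module $R$ does. For abstract groups, Kropholler \cite{Krop,Krop3} showed that the corresponding condition is very restrictive inside a large hierarchically defined class, which includes the soluble groups.

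Corob Cook \cite{CC} introduced a profinite version $\widehat{\cll'\clh_R}\mathfrak{F}$ of this class. It is built from the finite groups by an operation $\clh_R$, which uses resolutions of finite length, and an operation $\cll'$, which uses dense directed unions. His main result \cite[Theorem 6.2, Corollary 6.3, Theorem 6.4]{CC} says in particular that a group of type $\FP_\infty$ in the class has $H_R^n(G,R\br{G})\neq0$ for some $n$. From it he deduces that virtually torsion-free soluble pro-$p$ groups of type $\FP_\infty$ have finite rank \cite[Theorem 8.9]{CC}, a case of Kropholler's question \cite[Open Question 6.12.1]{RZ}. Our references to \cite{CC} are to the arXiv version.

We set out to simplify the proof of the main result. It cannot be proved at full strength, because it is false. For odd $p$, a countably infinite product of copies of the dihedral group $\Z_p\rtimes C_2$ is a counterexample over $\Z_p$, as one sees by writing down a resolution. A second counterexample is finitely generated and torsion-free, and works over every $R$. The error lies in \cite[Proposition 4.2]{CC}, which handles $\cll'$. We have not seen it noted elsewhere.

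The theorem becomes true if one replaces $\cll'$ by an operation in which the smaller groups must contain Sylow subgroups of the larger. This keeps every use of $\clh_R$, and every use of $\cll'$ which produces a group with finitely generated Sylow subgroups. The proof takes about a page. The induction on the hierarchy is Kropholler's, as in \cite{CC}, but a compactness argument takes the place of profinite colimits and Type H systems, and the module need not be projective over $R$.

The proof of \cite[Theorem 8.9]{CC} depends on the faulty step, and we neither prove nor disprove that theorem. We do give a short proof that non-vanishing implies finite rank for soluble pro-$p$ groups, with no hypothesis on torsion. We also prove finite rank outright for abelian-by-(finite rank) pro-$p$ groups of type $\FP_\infty$.

Section \ref{prelim} fixes definitions. Section \ref{cores} gives a vanishing criterion, which is used both for the counterexamples in Section \ref{examples} and for the soluble groups in Section \ref{soluble}. The corrected theorem is proved in Section \ref{main}, which depends only on Section \ref{prelim}. No result of \cite{CC} is used in any proof.

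\section{Profinite Modules and Hierarchies}
\label{prelim}

Throughout, $R$ is a non-zero commutative profinite ring. Groups and modules are profinite unless they are cohomology groups with discrete coefficients; maps are continuous and subgroups are closed. The following facts are standard; see \cite[Chapters 5 and 6]{RZ} and \cite{SW}.

Inverse limits of profinite modules are exact and commute with completed tensor products. If $P$ is finitely generated and projective, then $\Hom_{R\br{G}}(P,L)$ is naturally a summand of a finite power of $L$. Hence, for $M$ of type $\FP_\infty$, the functors $\Ext^n_{R\br{G}}(M,-)$ take profinite values and commute with inverse limits. We put $H_R^n(G,-)=\Ext^n_{R\br{G}}(R,-)$. On finite modules this is the usual continuous cohomology $H^n(G,-)$. A group of type $\FP_\infty$ over $\hat\Z$ has type $\FP_\infty$ over every $R$, by extension of scalars.

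For $H\leq G$, the functor $\Ind_H^G=R\br{G}\hat\otimes_{R\br{H}}-$ is transitive and commutes with inverse limits. A continuous section of $G\to G/H$ identifies $\Ind_H^GL$ with $R\br{G/H}\hat\otimes_RL$ as an $R$-module, naturally in $L$. So induction preserves $R$-split exact sequences.

A \emph{sign} of $H$ is a homomorphism $\varepsilon\colon H\to\{\pm1\}\subseteq R^\times$, and $R_\varepsilon$ denotes $R$ with $H$ acting through $\varepsilon$. A \emph{signed permutation module} is an $R\br{H}$-module $R\br{X}$, free over $R$ on a profinite space $X$, in which $H$ preserves $X\cup-X$. Ignoring signs gives an action of $H$ on $X$, and orbits and stabilisers refer to this action. Every closed invariant $Y\subseteq X$ spans a submodule $R\br{Y}$. If $O$ is the orbit of $x$, the stabiliser $K$ of $x$ acts on $Rx$ by a sign $\delta$, and
\begin{equation}
\label{orbit}
\Ind_K^HR_\delta\cong R\br{O}.
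\end{equation}
Indeed, for a continuous section $s\colon H/K\to H$, the natural map takes the basis $\{s(c)\otimes x\}$ to the basis $O$, up to a locally constant sign. The modules \eqref{orbit} are those written $R\br{H/K;\sigma}$ in \cite{CC}.

Let $\mathfrak{X}$ be a class of profinite groups, and write $\mathfrak{F}$ for the class of finite groups. The first two of the following operations come from \cite{CC}.
\begin{itemize}
\item $H\in\clh_R\mathfrak{X}$ if the trivial $R\br{H}$-module $R$ has a resolution of finite length by signed permutation modules with stabilisers in $\mathfrak{X}$.
\item $H\in\cll'\mathfrak{X}$ if some directed family of $\mathfrak{X}$-subgroups of $H$ has dense union.
\item $H\in\cll^\circ\mathfrak{X}$ if, for each prime $p$, some $\mathfrak{X}$-subgroup of $H$ contains a Sylow $p$-subgroup of $H$.
\end{itemize}
Each of these classes contains $\mathfrak{X}$. Apply $\cll'\clh_R$ to $\mathfrak{X}$ transfinitely often, taking unions at limit ordinals; the union of all the stages is $\widehat{\cll'\clh_R}\mathfrak{X}$. Define $\widehat{\cll^\circ\clh_R}\mathfrak{X}$ likewise. The next lemma serves only to compare the two.

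\begin{lem}
If $H\in\cll'\mathfrak{X}$ has finitely generated Sylow subgroups, then $H\in\cll^\circ\mathfrak{X}$.
\end{lem}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup. Its Frattini subgroup $\Phi(P)$ is open in $P$, so $P\cap U\leq\Phi(P)$ for some open normal subgroup $U$ of $H$. Some member $K$ of the directed family maps onto $H/U$, and a Sylow $p$-subgroup $P'$ of $K$ then maps onto one of $H/U$. After conjugating $P$ we have $P'\leq P$. Thus $P=P'(P\cap U)=P'\Phi(P)$, and so $P=P'$.
\end{proof}

\section{Corestriction}
\label{cores}

Fix a prime $p$, and abbreviate $H^n(U,\F_p)$ to $H^n(U)$. An inverse system of abelian groups is \emph{essentially zero} if each term receives the zero map from some later term. Such systems have limit zero, and are closed under subquotients and extensions. So, in an inverse system of first quadrant spectral sequences, if each $E_2^{ij}$ is essentially zero then so is the abutment in each degree.

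Call $G$ \emph{$p$-null} if, for every $n$, the groups $H^n(U)$ with $U$ open in $G$ form an essentially zero system under corestriction. These systems are familiar from the duality theory of Tate and Verdier; see \cite{Serre}. The property clearly passes to open subgroups. For a finite module $L$, Shapiro's lemma gives $H^n(U,L)=H^n(G,L\otimes\Z[G/U])$, and corestriction corresponds to the projections $\Z[G/U']\to\Z[G/U]$.

\begin{lem}
\label{vanish}
Suppose $G$ has type $\FP_\infty$ over $R$, and is $p$-null for each prime $p$ which is not invertible in $R$. Then $H_R^n(G,R\br{G})=0$ for all $n$.
\end{lem}
\begin{proof}
We have $H_R^n(G,R\br{G})=\varprojlim H^n(G,\bar R[G/U])$, where $\bar R$ runs over the finite quotient rings of $R$ and $U$ over the open normal subgroups of $G$. Fix $\bar R$. A composition series of its additive group filters the system $\bar R[G/U]$, with factors $\F_p[G/U]$ for primes $p$ not invertible in $R$. Hence the system $H^n(G,\bar R[G/U])$ is essentially zero.
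\end{proof}

\begin{lem}
\label{cup}
Suppose $B$ is an abelian pro-$p$ group and $\chi_1,\ldots,\chi_m\in H^1(B)$ are linearly independent.
\begin{enumerate}[(i)]
\item The products $\chi_{i_1}\cdots\chi_{i_n}$ with $i_1<\cdots<i_n$ are linearly independent in $H^n(B)$.
\item If $n<m$, and $u\in H^n(B)$ satisfies $\chi_iu=0$ for all $i$, then $u=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $b_i\in B$ with $\chi_j(b_i)=\delta_{ij}$. We have $H^\ast(\Z_p)=\F_p[s]/(s^2)$ with $s$ in degree $1$. So the homomorphism $\Z_p\times B\to B$, $(z,b)\mapsto b_i^zb$, induces a ring homomorphism of the form $u\mapsto1\otimes u+s\otimes\partial_iu$. Thus $\partial_i$ is a graded derivation of $H^\ast(B)$ of degree $-1$, with $\partial_i\chi_j=\delta_{ij}$.

For (i), the operator $\partial_{i_n}\cdots\partial_{i_1}$ sends $\chi_{i_1}\cdots\chi_{i_n}$ to $1$ and the other products to $0$. For (ii), applying $\partial_m$ to the equations $\chi_iu=0$ gives $u=\chi_m\partial_mu$, and $\chi_i\partial_mu=0$ for $i<m$. Now $\partial_mu=0$, trivially if $n=0$ and by induction otherwise.
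\end{proof}

\begin{prop}
\label{null}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}[(i)]
\item An abelian pro-$p$ group which is not finitely generated is $p$-null.
\item If $N$ is $p$-null, so is $G$.
\item If $G/N$ is $p$-null, and $H^j(N_0)$ is finite for all $j$ and all open $N_0\leq N$, then $G$ is $p$-null.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $B$ be an open subgroup, so that $H^1(B)$ is infinite. Choose independent $\chi_1,\ldots,\chi_{n+1}\in H^1(B)$, and let $B'$ be the intersection of their kernels. For $v\in H^n(B')$ we have $\chi_i\cores(v)=\cores(\res(\chi_i)v)=0$. So $\cores(v)=0$ by Lemma \ref{cup}(ii).

(ii) Let $U'\leq U$ be open and normal in $G$. Each $N$-orbit in $G/U'$ maps to an $N$-orbit in $G/U$ by a copy of the projection $N/(N\cap U')\to N/(N\cap U)$. On the corresponding summand, the map
$$H^j(N,\F_p[G/U'])\to H^j(N,\F_p[G/U])$$
therefore factors through the corestriction $H^j(N\cap U')\to H^j(N\cap U)$, which is zero for small enough $U'$. Now use the Lyndon--Hochschild--Serre spectral sequences
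$$H^i(G/N,H^j(N,\F_p[G/U]))\Rightarrow H^{i+j}(U).$$

(iii) The hypotheses pass to each open subgroup $U$ and its normal subgroup $U\cap N$. So it suffices to find, for each $n$, an open subgroup whose corestriction to $H^n(G)$ is zero. Let $W$ run over the open normal subgroups of $Q=G/N$, with preimages $\tilde W$ in $G$. The spectral sequence with coefficients $\F_p[Q/W]$ is
$$H^i(Q,H^j(N)\otimes\F_p[Q/W])=H^i(W,H^j(N))\Rightarrow H^{i+j}(\tilde W).$$
Once $W$ is small enough to act trivially on the finite group $H^j(N)$, the left side is $H^i(W)\otimes H^j(N)$, with corestrictions as transition maps. This system is essentially zero, and hence so is the system $H^n(\tilde W)$, which has $H^n(G)$ as a term.
\end{proof}

\section{Two Metabelian Groups}
\label{examples}

\begin{prop}
\label{dihedral}
Let $p$ be odd and $R=\Z_p$. Let $D=\Z_p\rtimes C_2$, where $C_2$ acts by inversion, and let $G=\prod_{i=1}^\infty D$. Then $G$ lies in $\cll'\clh_R\mathfrak{F}$ and has type $\FP_\infty$ over $R$, but $H_R^n(G,R\br{G})=0$ for all $n$.
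\end{prop}
\begin{proof}
Let $x$ generate $\Z_p\leq D$ and let $t$ generate $C_2$. Put $e^\pm=(1\pm t)/2$ and $y=x-x^{-1}$. Since $e^-y=ye^+$, right multiplication by $y$ gives a complex
$$E=(R\br{D}e^-\to R\br{D}e^+)$$
in degrees $1$ and $0$. Both terms are free of rank one over the power series ring $R\br{\Z_p}$, in which $y=(x-1)(1+x^{-1})$ is a unit multiple of $x-1$. So $E$ resolves the trivial module $R$. Its terms are induced from signs of $C_2$, so they are signed permutation modules with finite stabilisers.

The augmentation $E\to R$ is a homotopy equivalence over $R$. Hence $E^{\hat\otimes m}$ resolves $R$ over $R\br{D^m}$, again by signed permutation modules with finite stabilisers. Thus $D^m\in\clh_R\mathfrak{F}$. The subgroups $D^m$ have dense union in $G$, so $G\in\cll'\clh_R\mathfrak{F}$.

The degree $n$ term of $E^{\hat\otimes m}$ is $R\br{D^m}e_{m,n}$, where $e_{m,n}$ is the sum of the orthogonal idempotents $e^\pm\otimes\cdots\otimes e^\pm$ having exactly $n$ minus signs. Augmenting the last factor gives a chain map $E^{\hat\otimes(m+1)}\to E^{\hat\otimes m}$. In each degree this is the restriction of the ring homomorphism $R\br{D^{m+1}}\to R\br{D^m}$, which sends $e_{m+1,n}$ to $e_{m,n}$ because $e^+$ and $e^-$ have augmentations $1$ and $0$. So the $e_{m,n}$ define an idempotent $e_n\in R\br{G}$, and the inverse limit of our resolutions is an exact sequence
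$$\cdots\to R\br{G}e_2\to R\br{G}e_1\to R\br{G}e_0\to R\to0.$$
Each $R\br{G}e_n$ is cyclic and projective, so $G$ has type $\FP_\infty$.

Finally, $G$ has the normal subgroup $\prod_{i=1}^\infty\Z_p$, so it is $p$-null by Proposition \ref{null}(i) and (ii). Lemma \ref{vanish} gives the vanishing.
\end{proof}

\begin{rem}
This example locates the error. For $M$ of type $\FP_\infty$ and a direct system $\{A^m\}$ with surjective maps, \cite[Proposition 4.2]{CC} asserts that
$$\varinjlim\Ext^n(M,A^m)\to\Ext^n(M,\varinjlim A^m)$$
is onto, the colimits being taken among profinite modules. Take $M=R$ and $A^m=R\br{G/D^m}$. The colimit is $R$, because an element of a profinite module fixed by every $D^m$ is fixed by $G$. As $G/D^m\cong G$, we have $H_R^0(G,A^m)=0$ for all $m$; but $H_R^0(G,R)=R$. The argument in \cite{CC} infers from right exactness of colimits that the colimit of the kernels of a system of maps surjects onto the kernel of their colimit. Right exactness does not imply this.
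\end{rem}

One might hope to save the theorem by asking for $G$ to be finitely generated or torsion-free, or by a special choice of $R$. Our second example rules this out. It uses the following criterion; see \cite{CV} and \cite[Theorem 1.1]{CS}.

\begin{lem}
\label{criterion}
Suppose that for each $n$ there is an integer $c_n$ such that $|H^n(G,S)|\leq|S|^{c_n}$ for all simple $\hat\Z\br{G}$-modules $S$. Then $G$ has type $\FP_\infty$ over $\hat\Z$.
\end{lem}
\begin{proof}
Let $P_\ast\to\hat\Z$ be the resolution by projective covers, so that $\Hom(P_n,S)=H^n(G,S)$. Let $F$ be free of rank $c_n$, so that $\Hom(F,S)=S^{c_n}$. Both $P_n/\rad P_n$ and $F/\rad F$ are products of simple modules, and each $S$ occurs in the first at most as often as in the second. So $F$ maps onto $P_n/\rad P_n$, and any lift $F\to P_n$ is onto.
\end{proof}

For primes $p$ and $r$, put $N_{p,r}=1+p+\cdots+p^{r-1}$, and let $\zeta_{p,r}\in\overline{\mathbb{Q}}_p$ be a root of unity of order $N_{p,r}$. The order of $p$ modulo $N_{p,r}$ is $r$, so $\Z_p[\zeta_{p,r}]$ is the unramified extension of $\Z_p$ of degree $r$. Define
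$$V_p=\prod_r\Z_p[\zeta_{p,r}],\qquad V=\prod_pV_p,\qquad\Gamma=V\rtimes\hat\Z,$$
where a generator $t$ of $\hat\Z$ acts on each factor as multiplication by $\zeta_{p,r}$. The use of base $p$ expansions in the next lemma is modelled on Quillen's vanishing argument for general linear groups in the defining characteristic \cite{Quillen}.

\begin{lem}
\label{weights}
The action of $t$ on $\overline\F_p\otimes H^j(V_p,\F_p)$ is diagonalisable, and each eigenvalue has multiplicity at most $2^j$.
\end{lem}
\begin{proof}
As $V_p$ is a product of copies of $\Z_p$, its cohomology is the exterior algebra on $\Hom(V_p,\F_p)$. Let $\xi_r\in\overline\F_p$ be the reduction of $\zeta_{p,r}^{-1}$, which has order $N_{p,r}$. Then $\overline\F_p\otimes\Hom(V_p,\F_p)$ has a basis of eigenvectors with eigenvalues $\xi_r^{p^i}$, for $r$ prime and $0\leq i<r$. In degree $j$ we get a basis of eigenvectors indexed by families of subsets $J_r\subseteq\{0,\ldots,r-1\}$ with $\sum_r|J_r|=j$. The eigenvalue of such a family is
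$$\prod_r\xi_r^{a_r},\qquad\text{where }a_r=\sum_{i\in J_r}p^i.$$
For distinct primes $r,r'$ we have $\gcd(p^r-1,p^{r'}-1)=p-1$, so $N_{p,r}$ and $N_{p,r'}$ are coprime. The eigenvalue therefore determines each $a_r$ modulo $N_{p,r}$. Since $0\leq a_r\leq N_{p,r}$, it determines $J_r$, except that it does not distinguish the empty set from the full set. The full set can occur only when $r\leq j$, which leaves at most $2^j$ families.
\end{proof}

\begin{thm}
\label{counter}
The group $\Gamma$ is $2$-generated, torsion-free and metabelian, and has infinite rank. For every $R$, it lies in $\widehat{\cll'\clh_R}\mathfrak{F}$, has type $\FP_\infty$ over $R$, and satisfies $H_R^n(\Gamma,R\br{\Gamma})=0$ for all $n$.
\end{thm}
\begin{proof}
We have $V\cong\prod_{i=1}^\infty\hat\Z$, so $\Gamma$ is torsion-free, metabelian and of infinite rank. For fixed $p$, the minimal polynomials of the $\zeta_{p,r}$ are irreducible of distinct degrees modulo $p$, hence pairwise comaximal. By the Chinese remainder theorem the element $(\zeta_{p,r})_{p,r}$ generates $V$ as a topological ring. So $t$ and the identity element of that ring generate $\Gamma$.

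Tensor powers of the resolution
$$0\to R\br{\hat\Z}\xrightarrow{t-1}R\br{\hat\Z}\to R\to0$$
show that $\hat\Z^m\in\clh_R\mathfrak{F}$, whence $V\in\cll'\clh_R\mathfrak{F}$. Viewed over $\Gamma$, the displayed resolution consists of permutation modules with stabiliser $V$. So $\Gamma\in\clh_R\cll'\clh_R\mathfrak{F}$.

Let $S$ be a simple $\hat\Z\br{\Gamma}$-module, of characteristic $p$, and write $V=V_p\times V'$. The normal pro-$p$ subgroup $V_p$ acts trivially on $S$, and $V'$ has order prime to $p$, so
$$H^j(V,S)=H^j(V_p,\F_p)\otimes S^{V'}.$$
Here $S^{V'}$ is either zero or equal to $S$. In the second case $S$ is a simple module for $\Gamma/V$, so $t$ is diagonalisable on $\overline\F_p\otimes S$. In either case Lemma \ref{weights} shows that the kernel and cokernel of $t-1$ on $H^j(V,S)$ have dimension at most $2^j\dim S$. These are the groups $H^i(\hat\Z,H^j(V,S))$ for $i=0,1$, and those with $i>1$ are zero. The Lyndon--Hochschild--Serre spectral sequence gives
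$$\dim H^n(\Gamma,S)\leq2^{n+1}\dim S.$$
By Lemma \ref{criterion}, $\Gamma$ has type $\FP_\infty$ over $\hat\Z$, and hence over $R$.

For each $p$, Proposition \ref{null}(i) and (ii), applied to $V_p$, show that $\Gamma$ is $p$-null. Lemma \ref{vanish} completes the proof.
\end{proof}

This contradicts \cite[Corollary 6.3]{CC}. As the only finite subgroup of $\Gamma$ is trivial, it also contradicts \cite[Theorems 6.2 and 6.4]{CC}, with $\mathfrak{X}=\mathfrak{F}$ and $M=R$. It shows too that a soluble profinite group of type $\FP_\infty$ over $\hat\Z$ need not have finite rank; compare \cite[Question 5.2]{CC2}.

\section{The Corrected Result}
\label{main}

Fix a group $G$ and a non-zero $R\br{G}$-module $M$ of type $\FP_\infty$. For $H\leq G$ and an $R\br{H}$-module $L$, put
$$T_H^n(L)=\Ext^n_{R\br{G}}(M,M\hat\otimes_R\Ind_H^GL),$$
with the diagonal action on the tensor product, and put $T_H^n=0$ for $n<0$. By Section \ref{prelim}, these functors are additive, take profinite values and commute with inverse limits. They turn $R$-split short exact sequences into long exact sequences, and $T_H^n\circ\Ind_K^H=T_K^n$. Call $L$ \emph{acyclic} if $T_H^n(L)=0$ for all $n$.

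\begin{lem}
\label{compact}
A signed permutation module $R\br{X}$ for $H$ is acyclic if $R\br{O}$ is acyclic for every orbit $O$.
\end{lem}
\begin{proof}
Fix $n$, write $T(Y)$ for $T_H^n(R\br{Y})$, and let $W$ be an open subgroup of $T(X)$. If $Y\subseteq X$ is clopen and invariant, then $R\br{Y}$ is a summand of $R\br{X}$, so $T(Y)$ is a closed subgroup of $T(X)$.

As the orbit space is profinite, an orbit $O$ is the intersection of the clopen invariant sets $Y$ containing it. Hence $\bigcap_YT(Y)=\varprojlim_YT(Y)=T(O)=0$. By compactness of $T(X)$, one of these $T(Y)$ lies in $W$. By compactness of $X$, finitely many of the sets $Y$ so obtained cover $X$, and we may shrink them to be disjoint. Then $T(X)$ is the sum of the corresponding $T(Y)$, so $W=T(X)$. A profinite group with no proper open subgroup is trivial.
\end{proof}

\begin{thm}
\label{corrected}
Suppose $G\in\widehat{\cll^\circ\clh_R}\mathfrak{X}$, and let $M$ be a non-zero $R\br{G}$-module of type $\FP_\infty$. Then there are an $\mathfrak{X}$-subgroup $H\leq G$, a sign $\varepsilon$ of $H$ and an integer $n$ such that
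$$\Ext^n_{R\br{G}}(M,M\hat\otimes_R\Ind_H^GR_\varepsilon)\neq0.$$
\end{thm}
\begin{proof}
Call a subgroup $H$ \emph{negligible} if $R_\varepsilon$ is acyclic for every sign $\varepsilon$ of $H$. The group $G$ is not negligible, since $T_G^0(R)$ contains the identity map of $M$. We show that $\clh_R$ and $\cll^\circ$ preserve negligibility among subgroups of $G$. If all $\mathfrak{X}$-subgroups were negligible, transfinite induction would then make $G$ negligible, a contradiction. So let $H\leq G$, and let $\varepsilon$ be a sign of $H$.

Suppose that $R$ has a finite length resolution by signed permutation modules for $H$ with negligible stabilisers. Twisting by $\varepsilon$ gives such a resolution of $R_\varepsilon$, with the same stabilisers. Its terms are acyclic, by \eqref{orbit} and Lemma \ref{compact}. They and $R_\varepsilon$ are free over $R$, so the resolution breaks up into $R$-split short exact sequences. Working from the left end, the long exact sequences show that $R_\varepsilon$ is acyclic.

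Suppose instead that, for each $p$, some negligible $K\leq H$ contains a Sylow $p$-subgroup of $H$. Write $R=\prod_pR_p$, with $R_p$ a pro-$p$ ring. As $U$ runs over the open subgroups of $H$ containing $K$, the averages
$$|H:U|^{-1}\sum_{c\in H/U}c\in R_p[H/U]$$
define an $H$-invariant element of $R_p\br{H/K}$ with augmentation $1$. Thus $(R_p)_\varepsilon$ is a summand of the acyclic module $R\br{H/K}\hat\otimes_RR_\varepsilon\cong\Ind_K^HR_\varepsilon$. Since $T_H^n$ commutes with products, $R_\varepsilon=\prod_p(R_p)_\varepsilon$ is acyclic.
\end{proof}

\begin{cor}
\label{finite}
Suppose $G\in\widehat{\cll^\circ\clh_R}\mathfrak{F}$, and let $M$ be a non-zero $R\br{G}$-module of type $\FP_\infty$. Then $\Ext^n_{R\br{G}}(M,M\hat\otimes_RR\br{G})\neq0$ for some $n$. In particular, if $G$ has type $\FP_\infty$ over $R$, then $H_R^n(G,R\br{G})\neq0$ for some $n$.
\end{cor}
\begin{proof}
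Suppose not, and let $H\leq G$ be finite. Then $R[H]$ is acyclic. Let $L$ be an $R[H]$-module which is free of finite rank over $R$. The map $l\mapsto\sum_{h\in H}h\otimes l$ gives an $R$-split exact sequence
$$0\to L\to R[H]\otimes_RL\to L'\to0.$$
The middle term is free of finite rank over $R[H]$, so $T_H^n(L)\cong T_H^{n-1}(L')$. As $L'$ is again free of finite rank over $R$, repeating this $n+1$ times gives $T_H^n(L)=0$. So every finite subgroup is negligible, contrary to Theorem \ref{corrected}.
\end{proof}

\section{Soluble Groups}
\label{soluble}

We return to the notation $H^n(U)=H^n(U,\F_p)$, and recall some facts from \cite{DDMS} and \cite[Section 5]{SW}. Pro-$p$ groups of finite rank are closed under subgroups and extensions, and each has an open normal uniform subgroup $Q$, of dimension $d$ say. The $p^m$th powers in $Q$ form a normal subgroup $Q_m$ of index $p^{md}$, again uniform of dimension $d$. By Lazard's theorem, $\dim H^n(Q)=\binom{d}{n}$ and $Q$ is a Poincar\'e duality group of dimension $d$. Consequently a pro-$p$ group $G$ of finite rank has every $H^n(G)$ finite, and $H^d_{\Z_p}(G,\Z_p\br{G})\cong\Z_p$.

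The next theorem replaces the argument of \cite[Sections 7 and 8]{CC}, which follows \cite{Krop3} and requires $G$ to be virtually torsion-free. It is analogous to the finiteness of soluble graded Lie algebras of finite depth \cite{FHJLT}.

\begin{thm}
\label{depth}
Every soluble pro-$p$ group of infinite rank is $p$-null. Hence a soluble pro-$p$ group $G$ of type $\FP_\infty$ over $\Z_p$ has finite rank if and only if $H^n_{\Z_p}(G,\Z_p\br{G})\neq0$ for some $n$.
\end{thm}
\begin{proof}
Suppose $G$ has infinite rank. Let $K$ be the last term of its closed derived series to have infinite rank, and let $N$ be the next term. Then $N$ has finite rank, so the abelian group $K/N$ is not finitely generated. Parts (i), (iii) and (ii) of Proposition \ref{null} show in turn that $K/N$, $K$ and $G$ are $p$-null. The second statement follows from Lemma \ref{vanish} and the facts above.
\end{proof}

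Corollary \ref{finite} does not supply this non-vanishing in general. The operation $\cll^\circ$ produces no new pro-$p$ groups, whereas \cite{CC} relies on directed unions to reach the infinitely generated abelian ones.

In the following case one can count instead. The idea of comparing exterior powers of an abelian normal subgroup with the size of the quotient is familiar from the work of King \cite{King} and Kochloukova \cite{Koch} on metabelian pro-$p$ groups, and we claim no novelty for the metabelian case.

\begin{thm}
\label{count}
Let $G$ be a pro-$p$ group with an abelian normal subgroup $A$ such that $G/A$ has finite rank and dimension $d$. If $H^{d+1}(G)$ is finite, then $G$ has finite rank.
\end{thm}
\begin{proof}
For $U$ open in $G$, the composition factors of $\F_p[G/U]$ are trivial, so
$$\dim H^{d+1}(U)\leq|G:U|\dim H^{d+1}(G).$$
In particular we may assume that $Q=G/A$ is uniform. Suppose that $A$ is not finitely generated, so that the discrete $Q$-module $L=H^1(A)$ is infinite. Let $L_j$ be the submodule killed by the $j$th power of the augmentation ideal of $\F_p\br{Q}$. Then $L_{j+1}/L_j=(L/L_j)^Q$ is non-zero unless $L_j=L$, so $\dim L_j\geq j$. Since $q^{p^m}-1=(q-1)^{p^m}$ for $q\in Q$, the subgroup $Q_m$ fixes $L_{p^m}$.

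Let $U_m$ be the preimage of $Q_m$ in $G$. The exact sequence
$$H^1(U_m)\xrightarrow{\res}L^{Q_m}\to H^2(Q_m)$$
provides at least $p^m-\binom d2$ classes in $H^1(U_m)$ whose restrictions to $A$ are independent. Lemma \ref{cup}(i) then gives, for large $m$,
$$\binom{p^m-\binom d2}{d+1}\leq\dim H^{d+1}(U_m)\leq p^{md}\dim H^{d+1}(G).$$
The left side is a polynomial of degree $d+1$ in $p^m$, which is a contradiction. So $A$ is finitely generated, and $G$ has finite rank.
\end{proof}

\begin{cor}
Let $G_0$ be a metabelian pro-$p$ group, and let $G_i=A_i\rtimes G_{i-1}$ for $1\leq i\leq s$, with each $A_i$ abelian pro-$p$. If $G_s$ has type $\FP_\infty$ over $\Z_p$, it has finite rank.
\end{cor}
\begin{proof}
Each $G_i$ is a retract of $G_s$, so all the groups $H^n(G_i)$ are finite. In particular the abelianisation of $G_0$ has finite rank. Apply Theorem \ref{count} to $G_0,\ldots,G_s$ in turn.
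\end{proof}

Neither group in Section \ref{examples} is pro-$p$. By Theorem \ref{depth}, non-vanishing for all soluble pro-$p$ groups of type $\FP_\infty$ is equivalent to a positive answer to Kropholler's question. We do not know whether it holds, even for torsion-free groups.

\begin{thebibliography}{99}

\bibitem{CS} T. Cohen and M. Shusterman, \emph{Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for profinite groups}, arXiv:2606.23600.

\bibitem{CC} G. Corob Cook, \emph{On profinite groups of type $\FP_\infty$}, arXiv:1412.1876.

\bibitem{CC2} G. Corob Cook, \emph{Bieri--Eckmann criteria for profinite groups}, arXiv:1412.1703.

\bibitem{CV} G. Corob Cook and M. Vannacci, \emph{Probabilistic finiteness properties for profinite groups}, arXiv:1907.05063.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

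\bibitem{FHJLT} Y. F\'elix, S. Halperin, C. Jacobsson, C. L\"ofwall and J.-C. Thomas, \emph{The radical of the homotopy Lie algebra}, Amer. J. Math. 110 (1988).

\bibitem{King} J. D. King, \emph{Homological finiteness conditions for pro-$p$ groups}, Comm. Algebra 27 (1999).

\bibitem{Koch} D. H. Kochloukova, \emph{Metabelian pro-$p$ groups of type $\FP_m$}, J. Group Theory 3 (2000).

\bibitem{Krop} P. H. Kropholler, \emph{On groups of type $(\FP)_\infty$}, J. Pure Appl. Algebra 90 (1993).

\bibitem{Krop3} P. H. Kropholler, \emph{Soluble groups of type $(\FP)_\infty$ have finite torsion-free rank}, Bull. London Math. Soc. 25 (1993).

\bibitem{Quillen} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, Springer, 2000; 2nd ed., 2010.

\bibitem{Serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

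\bibitem{SW} P. Symonds and T. Weigel, \emph{Cohomology of $p$-adic analytic groups}, in New Horizons in Pro-$p$ Groups, Birkh\"auser, 2000.

\end{thebibliography}

\end{document}
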